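\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}

\title{Coalescence of clusters in density-constrained chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb R}
\def\pa{\partial}
\def\na{\nabla}
\def\div{\mathrm{div}\,}
\def\eps{\varepsilon}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\hrho{\hat\rho}
\def\bmu{\bar\mu}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We study the long time behavior of cells that follow a chemical signal of their own making and cannot be compressed beyond a maximal density. Because the chemical is degraded, distant clusters attract each other with an exponentially small force, and the energy does not prevent mass from escaping. We prove that in $\R^d$, for every $d\geq2$, each solution with finite second moment nevertheless converges to the characteristic function of a single ball. The rate of convergence is $1/\log t$, and it is optimal. No symmetry, regularity or smallness is assumed, and the convergence holds for every attractive kernel with a Newtonian singularity, however fast it decays. In dimensions two and three we also prove convergence to the unique steady state for the Patlak-Keller-Segel model with degradation and diffusion $\Delta\rho^m$, for all $m>2$.
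\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations and overview}
In \cite{KMW}, Kim, Mellet and Wu study a model for chemotaxis with congestion which, without cell diffusion, reads
\begin{equation}\label{eq:HS}
\begin{cases}
\pa_t\rho+\div(\rho\na\phi-\na p)=0,\qquad \rho\leq1,\quad p\geq0,\quad p(1-\rho)=0,\\
\phi-\Delta\phi=\rho.
\end{cases}
\end{equation}
Here $\rho$ is the cell density, $\phi$ the concentration of the chemical and $p$ the pressure. They prove existence and uniqueness in a bounded domain and relate the motion of the saturated set to Hele-Shaw flows (see also \cite{KMW2}). The system is the incompressible counterpart of the Patlak-Keller-Segel model
\begin{equation}\label{eq:PKS}
\pa_t\rho-\Delta\rho^m+\div(\rho\na\phi)=0,\qquad \phi-\Delta\phi=\rho.
\end{equation}

This paper is about the limit $t\to\infty$ in the whole space, where no wall keeps the cells together. In simulations of such models, the cells first gather into separate clusters, each close to a steady state, which then approach each other extremely slowly \cite{CCY}. The clusters are expected to merge eventually into a single radial one (see \cite[Section 1.3]{KMWs}). Our goal is to prove this.

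\medskip

The steady states are well understood. For $m<\infty$ they are radially decreasing \cite{CHVY} and, when $m\geq2$, unique up to translation \cite{DYY}. The obstruction to convergence is tightness. For the Newtonian kernel in the plane, an exact identity for the second moment provides it, and convergence was proved in \cite{CHVY} for $m<\infty$ and in \cite{CKY} for patch solutions of the constrained model. Radial solutions were treated in \cite{KY} for Newtonian type kernels. For weak forces, Shu proved convergence in dimension one for a class of algebraically decaying forces \cite{Sh1}, and tightness of radial solutions in the plane \cite{Sh2}. See \cite{De} for growing kernels in dimension one. Convergence for general data is still described as an open problem in \cite{LM}.

\medskip

Two features make \eqref{eq:HS} and \eqref{eq:PKS} difficult. First, the attraction between clusters is exponentially small. An error term which does not vanish for an isolated cluster cannot be absorbed, even if it decays like a power of time or of distance. Second, the kernel is singular. A small amount of mass can then form droplets, filaments and sheets at all scales, whose internal pressure is much larger than the attraction they feel from unit distance.

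\medskip

Our results are, in short:
\begin{enumerate}
\item The second moment of a solution of \eqref{eq:HS} never increases by more than a dimensional constant, and every solution converges to a ball.
\item The convergence takes place at the rate $1/\log t$, and this rate is optimal.
\item For $d\in\{2,3\}$ and $m>2$, every solution of \eqref{eq:PKS} converges to the steady state.
\end{enumerate}

\subsection{Setting and notations}
Let $d\geq2$. Let $G$ be a radial kernel, smooth away from the origin, and denote by $k(r)=-G'(r)$ the force. We assume throughout that
\begin{equation}\label{eq:G}
k>0,\qquad \lim_{r\to\infty}k(r)=0,\qquad C^{-1}r^{1-d}\leq k(r)\leq Cr^{1-d}\quad\mbox{for } r\leq1.
\end{equation}
The main example is the Bessel kernel, which solves $G-\Delta G=\delta_0$. For $m\in(2,\infty]$ we consider
\begin{equation}\label{eq:main}
\pa_t\rho+\div(\rho v)=0,\qquad v=\na\phi-\na p,\qquad \phi=G*\rho\qquad\mbox{in }\R^d\times(0,\infty),
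\end{equation}
with the pressure law
\begin{equation}\label{eq:law}
p=\tfrac m{m-1}\rho^{m-1}\quad\mbox{if } m<\infty,\qquad\quad \rho\leq1,\ \ p\geq0,\ \ p(1-\rho)=0\quad\mbox{if }m=\infty.
\end{equation}

\begin{definition}
A weak solution is a pair $(\rho,p)$ satisfying \eqref{eq:main} in the sense of distributions and \eqref{eq:law} a.e., such that $\rho\in C([0,\infty);\mathcal P_2(\R^d))$, and $\rho\in L^\infty(\R^d\times(0,T))$, $p\in L^2(0,T;H^1(\R^d))$ for all $T>0$. We write $\rho_{in}=\rho(0)$.
\end{definition}

Solutions of \eqref{eq:HS} are obtained from the JKO scheme as in \cite{KMW,CKY}. For \eqref{eq:PKS} see \cite{BRB,LM}; the bound on $\na p$ follows by testing with $\max(\rho,\eps)^{m-2}-\eps^{m-2}$. Our results concern every weak solution. Since \eqref{eq:G} is invariant under dilation and multiplication by constants, normalizing the mass is no restriction. The center of mass is conserved, and we place it at the origin.

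We write $\rho(S)=\int_S\rho\,dx$ and $\iint f\,\rho\rho=\iint f(x,y)\rho(x)\rho(y)\,dx\,dy$. The ball of unit volume centered at the origin is $B_*$. We set $U=\rho p/m$ (so $U=0$ if $m=\infty$) and $P=\rho p-U$, so that $\na P=\rho\na p$. The energy, the dissipation and the second moment are
$$
J(\rho)=\int U-\tfrac12\rho\phi\,dx,\qquad D=\int\rho|v|^2dx,\qquad V(\rho)=\int|x|^2\rho\,dx.
$$
Finally, let
$$
\beta=\frac2{m-2},\qquad N=d+\beta\qquad(\beta=0\mbox{ if }m=\infty).
$$
A small steady state of radius $r$ has density, pressure and mass of order $r^\beta$, $r^{\beta+2}$ and $r^N$.

\subsection{The corrected second moment}
The virial identity for \eqref{eq:main} is
\begin{equation}\label{eq:virial}
\frac12\frac d{dt}V(\rho)=\int\rho v\cdot x\,dx=d\int P\,dx-\frac12\iint|x-y|\,k(|x-y|)\,\rho\rho.
\end{equation}
Near a steady cluster, the right hand side is of first order in the perturbation, while $D$ is of second order. To remove the internal motion of the clusters we introduce, for a small $\theta>0$,
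\begin{equation}\label{eq:Psi}
\Psi(\rho)=\sup\Big\{\int\psi\rho\,dx-\frac\theta{N+2}\sum_i\ell_i^{N+2}\Big\},\qquad \psi(x)=\sup_i\tfrac12\big(\ell_i^2-|x-c_i|^2\big)_+,
\end{equation}
where the supremum is over all finite or countable families of balls $B(c_i,\ell_i)$. We then set
$$
\M=\tfrac12V(\rho)+\Psi(\rho).
$$
The correction $\Psi$ is bounded. An optimal family divides the mass into cells whose size adapts to the local scale, and $\M'$ is obtained by replacing $x$ in $\int\rho v\cdot x$ with the barycenter of its cell. We compare this barycenter with the midpoint of the chord of a level set through $x$. When $v$ is tested against that midpoint, the pressure drops out and the attraction has a sign.

The sign is the mechanism behind continuous Steiner symmetrization \cite{Br}, which was brought to these equations in \cite{CHVY} and used dynamically in \cite{Sh1}. Maximizing a moment of inertia over cluster decompositions is an idea of Graf \cite{Gr} in $N$-body scattering, and partition problems similar to \eqref{eq:Psi} appear in \cite{BS}. The new ingredients here are the comparison between the two fields at all scales (Section \ref{sec:virial}) and a weighted dissipation estimate (Section \ref{sec:m}).

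\subsection{Main results}

\begin{theorem}[Convergence to a ball]\label{thm:ball}
Let $d\geq2$ and $m=\infty$, and assume \eqref{eq:G}. There exists $C$, depending only on $d$ and $G$, such that every weak solution satisfies
\begin{equation}\label{eq:moment}
V(\rho(t))\leq V(\rho_{in})+C\big(1+J(\rho_{in})-J(\rho(t))\big)\qquad\forall t>0.
\end{equation}
Furthermore, $\rho(t)\to\chi_{B_*}$ in $L^q(\R^d)$ as $t\to\infty$, for all $q\in[1,\infty)$.
\end{theorem}

No lower bound on the force at infinity is required. For the Bessel kernel we have $-\frac12\leq J\leq0$, so \eqref{eq:moment} gives $V(\rho(t))\leq V(\rho_{in})+C$. In that case we can identify the rate.

\begin{theorem}[Optimal rate]\label{thm:rate}
There exist $c,C>0$, depending only on $d\geq2$, with the following properties.

(i) Every weak solution of \eqref{eq:HS} satisfies
$$
\|\rho(t)-\chi_{B_*}\|_{L^1}\leq C\,\frac{1+V(\rho_{in})}{\log(2+t)}\qquad\forall t>0.
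$$

(ii) For every $T\geq C$ there is a characteristic function $\rho_{in}$ with $V(\rho_{in})\leq C$ such that any weak solution of \eqref{eq:HS} starting from it satisfies $\|\rho(t)-\chi_{B_*}\|_{L^1}\geq c/\log T$ for all $t\leq T$.
\end{theorem}

Our last result applies in particular to \eqref{eq:PKS}.

\begin{theorem}[Nonlinear diffusion]\label{thm:m}
Let $d\in\{2,3\}$ and $2<m<\infty$. Assume \eqref{eq:G}, and that $|G|\leq C$ and $|k'|\leq Ck$ on $[1,\infty)$. Then every weak solution satisfies $\sup_{t>0}V(\rho(t))<\infty$ and converges in $L^1\cap L^\infty(\R^d)$ to the unique steady state of mass one centered at the origin.
\end{theorem}

\begin{remark}
The condition $m>2$ cannot be relaxed to $m\geq2$. For \eqref{eq:PKS} with $m=2$ we have $\int|x|k\,dx=d$, so \eqref{eq:virial} gives $\frac d{dt}V\geq d\int\rho^2$ and $V$ is unbounded. We do not prove Theorem \ref{thm:m} for $d\geq4$, and we obtain no rate for $m<\infty$.
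\end{remark}

\section{A priori estimates and steady states}

Let $t_0=0$ if $m=\infty$ and $t_0=1$ otherwise. We always use the precise representative of $p(t)$. For each unit vector $e$, it is absolutely continuous on almost every line parallel to $e$.

\subsection{Bounds on the pressure}

\begin{lemma}\label{lem:basic}
We have $\int_0^tD\,dt'=J(\rho_{in})-J(\rho(t))$ and $\int_0^\infty D\,dt<\infty$. There exist $C$ and $\alpha>0$ such that, for a.e. $t\geq t_0$, the functions $\rho$, $p$, $|\na\phi|$ are bounded by $C$ and
\begin{equation}\label{eq:sup}
p(x)\leq C\Big(\fint_{B(x,r)}p^2\Big)^{1/2}+Cr^\alpha\qquad\forall x\in\R^d,\ r\leq1.
\end{equation}
If $m=\infty$, then $\alpha=1$ and $C$ depends only on $d$ and $G$.
\end{lemma}

\begin{proof}
Let $m=\infty$. Then $\na\phi$ is bounded, by \eqref{eq:G}. Let $t$ be a Lebesgue point of $t\mapsto\rho v\in L^2(\R^d)$. If $q\in H^1$, $q\geq0$ and $q(1-\rho(t))=0$, then $t'\mapsto\int q\rho(t')$ is maximal at $t$. Hence $\int(\na\phi-\na p)\cdot\na q=0$. Taking $q=p$ and using $|\{p>0\}|\leq1$, we get $\|p\|_{H^1}\leq C$. Taking $q=\zeta^2(p-h)_+$ with $h\geq0$, we get
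$$
\int\zeta^2|\na(p-h)_+|^2\leq C\int|\na\zeta|^2(p-h)_+^2+C\int_{\{p>h\}}\zeta^2 .
$$
De Giorgi's local boundedness theorem then gives \eqref{eq:sup} with $\alpha=1$, and so $p\leq C$.

Let $m<\infty$. For $q>\max(m,d)$, Young's inequality and $\na G\in L^1+L^\infty$ give
$$
\frac d{dt}\int\rho^q+c\int|\na\rho^{\frac{q+m-1}2}|^2\leq C\int\rho^{q-m+1}|\na\phi|^2\leq C\int\rho^{q-m+3}+\rho^{q-m+1}.
$$
Since $q-m+3<q+m-1$, the Gagliardo-Nirenberg inequality bounds $\|\rho\|_{L^q}$ uniformly in time. So $\na\phi$ is bounded. Solutions of the porous medium equation with a bounded drift and data in $L^1\cap L^\infty$ are uniformly bounded, and uniformly H\"older continuous for $t\geq1$ \cite{KZ}. This gives \eqref{eq:sup}.

When $m<\infty$, the usual chain rule yields
\begin{equation}\label{eq:chain}
\frac d{dt}\int\zeta U\,dx=\int\rho v\cdot\na(\zeta p)\,dx\qquad\forall\zeta\in W^{1,\infty}(\R^d).
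\end{equation}
When $m=\infty$, we have just proved this for $\zeta=1$. The energy identity follows. Finally $J$ is bounded below along the flow, because $\rho$ is bounded and $G$ is decreasing.
\end{proof}

The next estimate is scale invariant. The balls are concentric, with arbitrary center.

\begin{lemma}\label{lem:pressure}
Let $q\in\{1,2\}$ and $r\leq2$. Assume that $\rho(B_{3r})\leq r^N$ if $m<\infty$, and $\rho(B_{3r})\leq\frac12|B_r|$ if $m=\infty$. Then, with $K(x)=\chi_{\{|x|<r\}}\na G(x)$,
$$
\int_{B_r}\rho p^q\leq Cr^{q(\beta+2)}\rho(B_{2r})+Cr^q\int_{B_{2r}}\rho\,|\na p-K*\rho|^q .
$$
\end{lemma}

\begin{proof}
Replacing $\rho,p,K$ with $r^{-\beta}\rho(r\cdot)$, $r^{-\beta-2}p(r\cdot)$, $r^{d-1}K(r\cdot)$, we may assume that $r=1$. The function $f=\rho^{1/q}p$ satisfies $|\na f|^q\leq C\rho|\na p|^q$. For $\tau\in[1,2]$, it is bounded by a constant $C_0$ on half of $B_\tau$, and $f^q\leq C\rho$ wherever $f\leq2C_0$. Poincar\'e's inequality for $(f-C_0)_+$ thus gives
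$$
\int_{B_\tau}\rho p^q\leq C\rho(B_2)+C\int_{B_\tau}\rho|\na p|^q.
$$
Let $\zeta=\min(1,(2-|x|)_+)$. Integrating in $\tau$, we get the same inequality with the weight $\zeta^{d(q+1)}$ in place of $\chi_{B_\tau}$. Since $\zeta(x)^d\leq C\zeta(y)^d+C|x-y|^d$, we have $\zeta^d|K*\rho|\leq C|K|*(\zeta^d\rho)+C$. Therefore
$$
\int\zeta^{d(q+1)}\rho|K*\rho|^q\leq C\int\zeta^{d(q+1)}\rho^{q+1}+C\rho(B_2).
$$
As $m>2$, we have $\rho^{q+1}\leq\eps\rho p^q+C_\eps\rho$, so this term can be absorbed.
\end{proof}

\subsection{Chords}
Let $\hrho$ be the Lebesgue measure on $\{(x,h)\,;\,0<h<\rho(x)\}$. Its first marginal is $\rho$. Set $p_h=\frac m{m-1}h^{m-1}$ if $m<\infty$ and $p_h=0$ if $m=\infty$. Given a unit vector $e$, the \emph{chord} $I(x,h,e)$ is the connected component of $x$ in $\{p>p_h\}\cap(x+\R e)$. It is empty if $p(x)\leq p_h$, which happens only if $m=\infty$, and then $\na p(x)=0$ for a.e. such $x$. Almost every chord is a bounded open interval on which $\rho>h$ a.e., with $p=p_h$ at both ends.

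\begin{lemma}\label{lem:rods}
Let $S,S'$ be segments, possibly reduced to points, on two distinct lines parallel to $e$. Let $X,X'$ be the $e$-coordinates of their midpoints. Assume that $\tilde k(r)\geq\omega r$ for $r\leq\sup_{S\times S'}|x-y|$. Then
$$
(X-X')\fint_S\fint_{S'}\tilde k(|x-y|)\frac{(x-y)\cdot e}{|x-y|}\geq\omega\,(X-X')^2 .
$$
\end{lemma}

\begin{proof}
There is equality for $\tilde k(r)=\omega r$, so we may assume that $\omega=0$. The integrand is then an odd function of $(x-y)\cdot e$, nonnegative on $[0,\infty)$. The law of $(x-y)\cdot e$ is symmetric and unimodal about $X-X'$. The result follows.
\end{proof}

We will use this lemma with $\omega(r):=\inf_{0<r'\leq r}k(r')/r'$. This function is positive and nonincreasing, and it is comparable to $r^{-d}$ on bounded intervals.

\subsection{Steady states}
A steady state is a bounded pair $(\rho,p)$ satisfying \eqref{eq:law}, with $\rho\in L^1$ and $\na P=\rho\na\phi$. Its pressure is Lipschitz. For $m<\infty$ the symmetry below is due to \cite{CHVY}; we include a short proof which covers $m=\infty$.

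\begin{lemma}\label{lem:steady}
A steady state of mass $\mu\in(0,1]$ is radially nonincreasing about some point. Its support is a ball whose radius $R$ satisfies $R^N\leq C\mu$, with $C=C(d,m,G)$. If $m=\infty$, it is the characteristic function of that ball.
\end{lemma}

\begin{proof}
Let $X(x,h)$ be the $e$-coordinate of the midpoint of $I(x,h,e)$, or $x\cdot e$ if this chord is empty. We have $\int(\pa_e\phi-\pa_ep)\arctan X\,d\hrho=0$. The pressure term vanishes on each chord. We symmetrize the other term and apply Lemma \ref{lem:rods}: all pairs of chords contribute with the same sign, strictly unless $X=X'$. So $X$ is constant $\hrho$-a.e. Hence $p>0$ a.e. on $\{\rho>0\}$, and $\rho$ is Steiner symmetric about a hyperplane in every direction. After a translation $\rho$ is even, and all these hyperplanes then contain the origin. This proves the symmetry, and the lemma when $m=\infty$.

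Let $m<\infty$ and $r_0<R\leq\infty$. The levels $h<\rho(r_0)$ of $\rho$ are balls $B_\tau$ with $\tau\in[r_0,R]$. By Lemma \ref{lem:rods}, $F(r,\tau):=-\pa_r(G*\chi_{B_\tau})\geq\omega(r+\tau)|B_\tau|\,r$. Since $\na p=\na\phi$ in $B_R$,
\begin{equation}\label{eq:radial}
p(r_0)\geq\rho(r_0)\inf_{\tau\in[r_0,R]}\int_{r_0}^RF(r,\tau)\,dr.
\end{equation}
With $b=(\tau^2-|y'|^2)^{1/2}$ we also have $F(r,\tau)=\int_{|y'|<\tau}G(r-b,y')-G(r+b,y')\,dy'$. Keeping only $|y'|<1$, we find $F\geq c\,(G(3)-G(4))$ when $\tau\geq10$ and $|r-\tau|\leq1$. If $r_0\geq10$ and $R\geq r_0+1$, then \eqref{eq:radial} gives $\rho(r_0)^{m-2}\geq c$. As $\rho(r_0)\leq Cr_0^{-d}$, we deduce that $R\leq C$. We now take $r_0=R/2$. Then $F\geq cR$ in \eqref{eq:radial}, so $\rho(R/2)^{m-2}\geq cR^2$ and $\mu\geq cR^N$.
\end{proof}

\begin{lemma}\label{lem:compact}
Consider pairs $(\rho,p)$ of mass one which satisfy \eqref{eq:law} and the bounds of Lemma \ref{lem:basic}, with $p\in H^1$.

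(i) If $D_n\to0$, then along a subsequence $\rho_n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$ and $p_n\to p$ in $L^2_{loc}$, where $(\rho,p)$ is a steady state of mass at most one.

(ii) There is $c_*=c_*(d,m,G)>0$ with the following property. For all $\eps_0,\lambda_0>0$ there is $D_0>0$ such that, if $D\leq D_0$ and $\{p>\eps_0\}$ contains a segment of length $\lambda\geq\lambda_0$ issued from $x$, then $\rho(B(x,r))\geq c_*r^N$ for some $r\geq\lambda$.
\end{lemma}

\begin{proof}
The gradients $\na P_n=\rho_n\na\phi_n-\rho_nv_n$ are bounded in $L^2$, so $P_n$ and $p_n$ are compact in $L^2_{loc}$. Since $k\to0$ at infinity, $\na\phi_n\to\na G*\rho$ pointwise and boundedly. This proves (i).

If (ii) fails, we translate a sequence of counterexamples so that $x=0$, and apply (i). By \eqref{eq:sup}, the limiting segment lies in the support of $p$. This is a ball of radius $R\geq\frac12\lim\lambda_n$ which contains the origin and carries a mass at least $R^N/C$. The choice $r=3R$ gives a contradiction if $c_*<3^{-N}/C$.
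\end{proof}

\section{The maximization problem}

Let $\theta\in(0,1)$, and set $L=\theta^{-1/N}$ and $a_0=\frac18\big(\frac2{N+2}\big)^{1/2}$. Given a maximizer of \eqref{eq:Psi} with all $\ell_i>0$, the \emph{cell} $E_i\subset B(c_i,\ell_i)$ is the set where $\psi>0$ and $i$ is the first index attaining the supremum in $\psi$. We define
$$
Y(x)=\begin{cases}c_i&\mbox{on }E_i,\\ x&\mbox{on }\{\psi=0\},\end{cases}\qquad\qquad \ell(x)=\sup_i\big(\ell_i-\tfrac14|x-c_i|\big)_+ .
$$
Then $Y=x+\na\psi$ a.e. The local scale $\ell$ is $\frac14$-Lipschitz and $\ell\geq\frac34\ell_i$ on $E_i$. In particular $|Y-x|\leq\frac43\ell$.

\begin{lemma}\label{lem:cells}
For every bounded probability density $\rho$, the supremum in \eqref{eq:Psi} is attained. Any maximizer satisfies:

(i) $\rho(E_i)=\theta\ell_i^N$, and $c_i$ is the barycenter of $\rho\chi_{E_i}$. In particular $\ell\leq L$, $0\leq\Psi\leq L^2$ and $\theta\ell(x)^N\leq\rho(B(x,5L))$.

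(ii) If $j\neq i$ and $\ell_j\leq\ell_i$, then $|c_i-c_j|\geq8a_0\ell_i$, and $E_j$ does not meet $B(c_i,4a_0\ell_i)$.

(iii) With $C$ independent of $\theta$,
\begin{equation}\label{eq:mass}
\rho(B(x,r))\leq C\theta r^N\qquad\forall r\geq\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
Along a maximizing sequence $\sum\ell_i^{N+2}$ is bounded. Ordering the radii, we have $\ell_i\leq C_\theta\,i^{-1/(N+2)}$. We pass to the limit in each $(c_i,\ell_i)$ along a subsequence, discarding the centers that escape to infinity. The functions $\psi$ converge pointwise and boundedly, so the limit is a maximizer by Fatou's lemma.

For any family of balls and any disjoint sets $F_i$, we have
\begin{equation}\label{eq:compet}
\sum_i\Big(\int_{F_i}\tfrac12(\ell_i^2-|x-c_i|^2)\rho\,dx-\frac\theta{N+2}\ell_i^{N+2}\Big)\leq\Psi(\rho),
\end{equation}
with equality for a maximizer and $F_i=E_i$. Optimizing in $c_i$ and $\ell_i$ gives (i). Next we delete the ball $j$ and give $E_j$ to the ball $i$. Then \eqref{eq:compet} and (i) yield
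$$
|c_i-c_j|^2\geq\ell_i^2-\tfrac N{N+2}\ell_j^2\geq(8a_0\ell_i)^2.
$$
Since $\ell_j\leq\ell_i$, the points of $E_j$ are at least as close to $c_j$ as to $c_i$. This proves (ii).

A cell which meets $B(x,r)$, with $r\geq\ell(x)$, has $\ell_i\leq2r$. The corresponding balls $B(c_i,4a_0\ell_i)$ are disjoint and lie in $B(x,4r)$. As $N\geq d$, these cells carry a mass at most $C\theta r^N$. Finally, adding $B(x,2r)$ to the family increases $\int\psi\rho$ by at least $r^2\rho(B(x,r)\cap\{\psi=0\})$, at the cost $C\theta r^{N+2}$. This proves (iii).
\end{proof}

By \eqref{eq:mass} and Lebesgue's differentiation theorem, $p=0$ a.e. on $\{\ell=0\}$ when $\theta$ is small.

\begin{lemma}\label{lem:envelope}
Along a weak solution, $\M$ is locally absolutely continuous and $\M'=\int\rho v\cdot Y\,dx$ for a.e. $t$.
\end{lemma}

\begin{proof}
Optimal functions $\psi$ are $L$-Lipschitz, so $\Psi$ is Lipschitz for the distance $W_1$. Let $t$ be a point of differentiability of $\Psi(\rho(\cdot))$ and a Lebesgue point of $\rho v\in L^1(\R^d)$. Let $\psi$ be optimal at time $t$. Then $t'\mapsto\Psi(\rho(t'))-\int\psi\rho(t')$ is minimal at $t$, and so $\frac d{dt}\Psi=\int\rho v\cdot\na\psi$.
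\end{proof}

\section{The virial inequality}\label{sec:virial}

The following proposition is the main step.

\begin{proposition}\label{prop:virial}
Assume that $m=\infty$ or $d\leq3$. There exist $\theta,D_0,c,C>0$ such that the following holds for a.e. $t\geq t_0$.

(i) If $D>D_0$, then $\M'\leq CD-\frac12\iint|x-y|\,k(|x-y|)\,\rho\rho$.

(ii) If $D\leq D_0$, there are a number $A\geq0$ and a function $0\leq Z\leq C\ell$ such that
\begin{gather}
\M'\leq-cA+C\int\rho|v|Z\,dx,\label{eq:V1}\\
\int\rho\,\ell^\beta Z^2dx+\iint_{|x-y|\geq\ell(x)}|x-y|\,k(|x-y|)\,\rho\rho\leq CA.\label{eq:V2}
\end{gather}
If $m=\infty$, the constants depend only on $d$ and $G$.
\end{proposition}

Part (i) follows from \eqref{eq:virial}, since $\int P\leq C$ and $\int\rho v\cdot\na\psi\leq L\sqrt D$. To prove (ii), we fix the time. We will choose small parameters $\delta$, $\theta$, $\ell_*$ and $D_0$, in this order. Until the end of the proof, $c$ and $C$ do not depend on them, and $C_\theta$ depends on $\theta$ only. We set
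$$
a=\frac{a_0}{12d},\qquad a_1=\frac a{256d},\qquad g(r)=\theta\min(r,\ell_*)^{\beta+2},\qquad \vartheta=\theta\,(\delta\theta)^{-\frac1{m-1}}
$$
(so $\vartheta=\theta$ if $m=\infty$). If $\ell_*\leq1$ is small, depending on $\theta$, then
\begin{equation}\label{eq:g}
\theta r^{N+2}\omega(10r)\geq c\,g(r)\qquad\forall r\leq L.
\end{equation}
The set of high pressure is $H=\{p>\delta g(\ell)\}$. By \eqref{eq:law},
\begin{equation}\label{eq:hot}
\rho\geq c\,\theta\ell^\beta/\vartheta\quad\mbox{a.e. on }H\cap\{\ell\leq\ell_*\},\mbox{ and a.e. on $H$ if }m=\infty.
\end{equation}
Let $\eps_0=\delta g(\ell_*/4)$, multiplied by $2^{1-m}$ if $m<\infty$. For $\theta$ small, \eqref{eq:mass} gives $\rho(B(x,r))<c_*r^N$ for all $r\geq\frac12a_1\ell(x)$, $r>0$. By Lemma \ref{lem:compact} (ii), we can thus choose $D_0$ so that
\begin{equation}\label{eq:noseg}
\mbox{if $\ell(x)\geq\tfrac12\ell_*$, no segment of length $\tfrac12a_1\ell(x)$ issued from $x$ lies in }\{p>\eps_0\}.
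\end{equation}

\subsection{Rods}
We call an interval \emph{short} if its length is at most $a\ell$ evaluated at its midpoint, and \emph{long} otherwise. Since $\ell$ is $\frac14$-Lipschitz, a short interval through $x$ has length at most $2a\ell(x)$. A long one contains a segment of length $\frac14a\ell(x)$ issued from $x$.

Let $I=I(x,h,e)$, and let $I'$ be the connected component of $x$ in $I\cap H$ (empty if $x\notin I\cap H$). An empty set is neither short nor long. The \emph{rod} through $(x,h)$ is
$$
I\ \mbox{ if $I$ is short},\qquad I'\ \mbox{ if $I$ is long and $I'$ is short},\qquad\{x\}\ \mbox{ otherwise}.
$$
For fixed $e$ and $h$, the rods form a partition of $\{\rho>h\}$, up to a null set. Let $X(x,h,e)$ be the $e$-coordinate of the midpoint of the rod, so that
\begin{equation}\label{eq:X}
|X-x\cdot e|\leq a\ell(x).
\end{equation}
We write $\fint$ for the average over $e\in\mathbb S^{d-1}$ and $X'=X(y,h',e)$. By Lemma \ref{lem:envelope},
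\begin{equation}\label{eq:split}
\frac1d\M'=\fint\!\!\int(v\cdot e)(Y\cdot e-X)\,d\hrho+T-A,
\end{equation}
where
$$
T=-\fint\!\!\int X\pa_ep\,d\hrho,\qquad A=\frac12\fint\!\!\iint k(|x-y|)\frac{(x-y)\cdot e}{|x-y|}(X-X')\,d\hrho\,d\hrho .
$$
We apply Lemma \ref{lem:rods} to each pair of rods. With $\Lambda$ the largest distance between their points, this gives
\begin{equation}\label{eq:A}
A\geq\frac12\fint\!\!\iint\omega(\Lambda)(X-X')^2d\hrho\,d\hrho .
\end{equation}

\begin{lemma}\label{lem:pairs}
We have
$$
\iint_{|x-y|\geq a_0\ell(x)}\omega(2|x-y|)|x-y|^2\rho\rho\leq CA,\qquad \iint_{|x-y|\geq\ell(x)}|x-y|\,k(|x-y|)\,\rho\rho\leq C_\theta A.
$$
\end{lemma}

\begin{proof}
If $|x-y|\geq a_0\ell(x)$, then $a(\ell(x)+\ell(y))\leq|x-y|/(4d)$. So $\Lambda\leq2|x-y|$ and, by \eqref{eq:X}, $\fint(X-X')^2\geq|x-y|^2/(2d)$. This proves the first bound, and the second one for $|x-y|\leq L$.

By Lemma \ref{lem:rods}, $A$ does not increase when $k$ is replaced with $k\chi_{\{r>L\}}$. For $|x-y|>L$, \eqref{eq:X} gives $\fint((x-y)\cdot e)(X-X')\geq|x-y|^2/(2d)$. This completes the second bound.
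\end{proof}

\subsection{Quiet cells}
We call a cell \emph{quiet} if $B(c_i,4a_0\ell_i)\subset E_i$ and $\ell\leq2\ell_i$ on $E_i$. Its \emph{core} is $C_i=B(c_i,2a_0\ell_i)$. On a quiet cell, $\ell$ is comparable to $\ell_i$ and $g(\ell)$ to $g(\ell_i)$. We set
$$
Q=\bigcup_{i\ \mathrm{quiet}}C_i,\qquad H'=H\setminus\bigcup_{i\ \mathrm{quiet}}B\big(c_i,\tfrac1{32}a\ell_i\big).
$$

\begin{lemma}\label{lem:quiet}
If $\vartheta$ is small, then
\begin{gather}
\int_{\R^d\setminus Q}g(\ell)\rho\,dx\leq CA,\label{eq:Q1}\\
\fint\!\!\int_{\{\ell>0\}}\frac{g(\ell)}{\ell^2}|X-Y\cdot e|^2d\hrho\leq CA,\label{eq:Q2}\\
\int_{H'}g(\ell)\rho\,dx\leq CA.\label{eq:Q3}
\end{gather}
\end{lemma}

\begin{proof}
Let $x\notin Q$ with $\ell(x)>0$. We claim that there is $j$ such that
$$
\ell(x)\leq\ell_j,\qquad 2a_0\ell_j\leq|x-c_j|\leq4\ell_j.
$$
Let $i$ attain the supremum in $\ell(x)$. If $|x-c_i|\geq2a_0\ell_i$, we take $j=i$. Otherwise $\ell\leq2\ell_i$ on $E_i$. Since $i$ is not quiet, another cell $E_j$ meets $B(c_i,4a_0\ell_i)$. By Lemma \ref{lem:cells} (ii), $\ell_j>\ell_i$ and $|c_i-c_j|\geq8a_0\ell_j$, which proves the claim.

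As $c_j$ is the barycenter of $E_j$, at least a fraction $a_0/5$ of the mass of $E_j$ lies at distance between $a_0\ell_j$ and $5\ell_j$ from $x$. With \eqref{eq:g}, this gives
$$
\int_{|x-y|\geq a_0\ell(x)}\omega(2|x-y|)|x-y|^2\rho(y)\,dy\geq c\,\theta\ell_j^{N+2}\omega(10\ell_j)\geq c\,g(\ell(x)).
$$
So \eqref{eq:Q1} follows from Lemma \ref{lem:pairs}.

\medskip

Since $|X-Y\cdot e|\leq2\ell$, it is now enough to prove \eqref{eq:Q2} and \eqref{eq:Q3} on $Q$. Fix a quiet cell and a direction $e$. Let $\Gamma$ be the set of $(x,h)$ whose rod is contained in $E_i$. It contains all the points with $x\in C_i$. Let $\nu_i=\rho(E_i\setminus C_i)$, and assume first that $\nu_i\leq\frac12\rho(E_i)$. Because $\Gamma$ is a union of rods, $X$ and $x\cdot e$ have the same mean on $\Gamma$. This mean differs from $c_i\cdot e$ by at most $2\ell_i\nu_i/\rho(E_i)$. Hence
$$
\int_{\{x\in C_i\}}|X-c_i\cdot e|^2d\hrho\leq\frac1{\theta\ell_i^N}\iint_{\Gamma\times\Gamma}(X-X')^2d\hrho\,d\hrho+C\ell_i^2\nu_i.
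$$
This bound is trivial if $\nu_i>\frac12\rho(E_i)$. We multiply it by $g(\ell_i)/\ell_i^2\leq C\theta\ell_i^N\omega(10\ell_i)$, sum over $i$ and average in $e$. The first term is controlled by \eqref{eq:A}, as $\Lambda\leq2\ell_i$ on $\Gamma\times\Gamma$. The second is controlled by \eqref{eq:Q1}, as $E_i\setminus C_i$ does not meet $Q$. This proves \eqref{eq:Q2}.

\medskip

Finally, let $x\in H'\cap C_i$ and $h\in(\frac12\rho(x),\rho(x))$. If $|I|>a_1\ell(x)$, then $I$ contains a segment of length $\frac12a_1\ell(x)$ issued from $x$, on which $\rho>\frac12\rho(x)$. When $m<\infty$ and $\ell(x)>\ell_*$, this is excluded by \eqref{eq:noseg}. In the other cases, polar coordinates, \eqref{eq:mass} and \eqref{eq:hot} show that these directions $e$ have measure at most
$$
C\ell(x)^{-d}\,\big|\{\rho>\tfrac12\rho(x)\}\cap B(x,\ell(x))\big|\leq C\theta\ell(x)^\beta/\rho(x)\leq C\vartheta .
$$
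For the remaining directions, $|X-x\cdot e|\leq a_1\ell(x)\leq|x-c_i|/(4d)$. Thus $\fint|X-c_i\cdot e|^2\geq c|x-c_i|^2\geq c\,\ell_i^2$ if $\vartheta$ is small, and \eqref{eq:Q3} follows from \eqref{eq:Q2}.
\end{proof}

\subsection{The pressure term}
A short chord contributes nothing to $T$. On a long chord $I$, an integration by parts gives
$$
-\int_IX\pa_ep=\int_{I\setminus\bigcup I'}(p-p_h)+\sum_{I'=(x_-,x_+)}|I'|\Big(\frac{p(x_-)+p(x_+)}2-p_h\Big),
$$
where $I'$ runs over the short components of $I\cap H$. At the points $x_\pm$ and on $I\setminus H$, we have $p-p_h\leq\delta g(\ell)$. Moreover $g(\ell)$ varies by a bounded factor on a short interval. Therefore
\begin{equation}\label{eq:T}
T\leq C\delta\,T_1+T_2,\qquad T_1=\fint\!\!\int_{\{I\ \mathrm{long}\}}g(\ell)\,d\hrho,\qquad T_2=\fint\!\!\int_{\{I'\ \mathrm{long}\}}p\,d\hrho.
\end{equation}

\begin{lemma}\label{lem:T1}
We have $T_1\leq CA$.
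\end{lemma}

\begin{proof}
By \eqref{eq:Q1}, we only need to consider the cores. A long chord which meets $C_i$ contains a segment of length $\frac3{16}a\ell_i$ inside $E_i$. On a part of this segment of length at least $\frac18a\ell_i$, we have $|(x-c_i)\cdot e|\geq\frac1{32}a\ell_i$. A point of that part either belongs to $H'$, or is outside $H$ and then has $X=x\cdot e$. Since $|I\cap C_i|\leq\ell_i$, we deduce that
$$
\hrho(\{x\in C_i,\ I\mbox{ long}\})\leq C\rho(H'\cap E_i)+\frac C{\ell_i^2}\int_{\{x\in E_i\}}|X-Y\cdot e|^2d\hrho .
$$
We multiply by $g(\ell_i)$, sum over $i$, and use \eqref{eq:Q2} and \eqref{eq:Q3}.
\end{proof}

\begin{lemma}\label{lem:T2}
If $\theta$ and $\ell_*$ are small, there is a function $0\leq f\leq C$ with $\int g(\ell)f\rho\,dx\leq CA$ and
$$
T_2\leq C\vartheta\,\theta^{-\frac{d-2}N}A+C\int\rho|v|\,\ell f\,dx .
$$
\end{lemma}

\begin{proof}
Assume that $I'(x,h,e)$ is long. It contains a segment of length $\frac14a\ell(x)$ issued from $x$, and so $\ell(x)<\frac12\ell_*$ by \eqref{eq:noseg}. If this segment meets one of the balls $B(c_i,\frac1{32}a\ell_i)$ removed in $H'$, then it lies in $E_i$, and the ball covers at most one third of it. So at least one third of the segment lies in $H'\cap\{\rho>h\}$, at distance at least $\frac1{12}a\ell(x)$ from $x$. By polar coordinates, the set of such directions $e$ has measure at most $C\ell(x)^{-d}|H'\cap\{\rho>h\}\cap B(x,a\ell(x))|$.

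We integrate in $h$, and use $p\leq C\vartheta\rho p/(\theta\ell^\beta)$ at $x$, which follows from \eqref{eq:hot}. With $H''=H'\cap\{0<\ell\leq\ell_*\}$, Fubini's theorem gives
\begin{equation}\label{eq:T2}
T_2\leq C\vartheta\int_{H''}\frac{\rho(y)}{\theta\ell(y)^N}\Big(\int_{B(y,\ell(y))}\rho p\,dx\Big)dy.
\end{equation}

Fix $y\in H''$ and let $r=C_1\theta^{1/N}\ell(y)$. If $C_1$ is large and $\theta$ small, then $r\leq\frac13\ell(y)$ and, by \eqref{eq:mass}, Lemma \ref{lem:pressure} applies to every ball of radius $r$ centered in $B(y,\ell(y))$. For $x\in B(y,2\ell(y))$ we have $\frac12\ell(y)\leq\ell(x)\leq\frac32\ell(y)$. Using \eqref{eq:mass} for the interactions at distance between $r$ and $\ell(x)$, we find
$$
r\,|\na p-K*\rho|\leq\ell|v|+C\theta\ell^Nr^{2-d}+b,\qquad b(x):=\ell(x)\int_{|x-x'|\geq\ell(x)}k(|x-x'|)\rho(x')\,dx'.
$$
Both $\theta\ell^Nr^{2-d}$ and $r^{\beta+2}$ are at most $C\theta^{-\frac{d-2}N}g(\ell(y))$. Summing Lemma \ref{lem:pressure} with $q=1$ over a covering with bounded overlap, we obtain
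$$
\int_{B(y,\ell(y))}\rho p\leq C\theta\ell(y)^N\theta^{-\frac{d-2}N}g(\ell(y))+C\int_{B(y,2\ell(y))}\rho\,(\ell|v|+b).
$$
We insert this in \eqref{eq:T2} and use \eqref{eq:Q3}. This gives
$$
T_2\leq C\vartheta\,\theta^{-\frac{d-2}N}A+C\vartheta\int\rho f\,(\ell|v|+b),\qquad f(x):=\frac{\rho(\{y\in H''\,;\,|x-y|<2\ell(y)\})}{\theta\ell(x)^N},
$$
with $f=0$ on $\{\ell=0\}$. By \eqref{eq:mass}, $f\leq C$ and $\int g(\ell)f\rho\leq C\int_{H''}g(\ell)\rho\leq CA$. Finally, $f$ vanishes unless $\ell\leq2\ell_*$. We apply the first bound of Lemma \ref{lem:pairs} to distances at most $1$, and the second one to larger distances. This yields $\int\rho fb\leq(C+C_\theta\ell_*)A\leq CA$ for $\ell_*$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:virial} (ii)]
We choose $\delta$ so that $C\delta T_1\leq\frac14A$ in \eqref{eq:T}. Next, $\vartheta\,\theta^{-(d-2)/N}\to0$ as $\theta\to0$, because the inequality $\frac{m-2}{m-1}>\frac{d-2}N$ is equivalent to $m>\frac d2$. We choose $\theta$ so that the first term in Lemma \ref{lem:T2} is at most $\frac14A$, and then we fix $\ell_*$ and $D_0$. Now \eqref{eq:split} gives \eqref{eq:V1} with
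$$
Z(x)=\ell(x)f(x)+\frac1{\rho(x)}\fint\!\!\int_0^{\rho(x)}|X-Y\cdot e|\,dh .
$$
Since $g(\ell)/\ell^2$ is bounded below by a multiple of $\ell^\beta$, \eqref{eq:V2} follows from \eqref{eq:Q2} and Lemmas \ref{lem:pairs} and \ref{lem:T2}.
\end{proof}

From now on these parameters are fixed, and constants may depend on them.

\section{The constrained model: Proof of Theorems \ref{thm:ball} and \ref{thm:rate}}\label{sec:ball}

\subsection{Proof of Theorem \ref{thm:ball}}
Since $\beta=0$, \eqref{eq:V2} gives $\int\rho|v|Z\leq C\sqrt{AD}$. Proposition \ref{prop:virial} thus implies, for a.e. $t>0$,
\begin{equation}\label{eq:Lyap}
\M'\leq CD,\qquad\mbox{and}\qquad cA\leq CD-\M'\quad\mbox{if }D\leq D_0.
\end{equation}
We integrate and use $0\leq\Psi\leq L^2$ to get \eqref{eq:moment}. In particular $V(\rho(t))$ is bounded.

Given $t_n\to\infty$, we choose $t_n'\in(t_n,t_n+1)$ with $D(t_n')\to0$. Then $W_2^2(\rho(t_n),\rho(t'_n))\leq\int_{t_n}^\infty D\to0$. By Lemma \ref{lem:compact} (i), a subsequence converges weakly to a steady state. By the moment bound, this state has mass one and center of mass $0$. By Lemma \ref{lem:steady} it is $\chi_{B_*}$. Finally $\|\rho-\chi_{B_*}\|_{L^1}=2\int_{B_*}(1-\rho)$, so the convergence is strong. \qed

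\subsection{Proof of Theorem \ref{thm:rate} (i)}
We use the following form of Christ's stability theorem for the Riesz inequality \cite{Ch}, due to Frank and Lieb \cite{FL}. If $0\leq\rho\leq1$ has mass one, then
$$
\iint_{|x-y|<r}\chi_{B_*}\chi_{B_*}-\iint_{|x-y|<r}\rho\rho\geq c\inf_{y}\|\rho-\chi_{B_*+y}\|_{L^1}^2,
$$
uniformly for $r$ in a compact subinterval of $(0,\mathrm{diam}\,B_*)$. The left hand side is nonnegative for every $r$. Integrating against $k(r)\,dr$, we get
\begin{equation}\label{eq:stab}
J(\rho)-J(\chi_{B_*})\geq c\inf_y\|\rho-\chi_{B_*+y}\|^2_{L^1}.
\end{equation}

Let $V_0=1+V(\rho_{in})$ and $R=\frac1{16}\log t$. We may assume that $t$ is large and $V_0/R$ is small, since otherwise there is nothing to prove. We have $\int_0^\infty D\leq\frac12$ and $\int_0^\infty(CD-\M')\leq CV_0$. By \eqref{eq:Lyap}, there is thus a time $t'<t$ at which $D\leq D_0$ and $A\leq t^{-1/2}$.

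\medskip

\noindent{\bf Step 1: the time $t'$.} By \eqref{eq:moment}, $\rho(\{|x|>R\})\leq CV_0/R^2\leq\frac12$. Since $rk(r)\geq ce^{-4R}$ on $[L,3R]$, \eqref{eq:V2} provides $x_0\in B(0,R)$ with
$$
\rho\big(B(x_0,3R)\setminus B(x_0,L)\big)\leq Ct^{-1/4}.
$$
Let $\bar x$ be the barycenter of $\rho\chi_{B(x_0,L)}$. The rods contained in $B(x_0,2L)$ cover $B(x_0,L)$, so the mean of $X$ on their union is $\bar x\cdot e+O(t^{-1/4})$. By \eqref{eq:A},
\begin{equation}\label{eq:close}
\fint\!\!\int_{\{x\in B(x_0,L)\}}|X-\bar x\cdot e|\,d\hrho\leq Ct^{-1/4}.
\end{equation}
The line $x+\R e$ meets the ball $B(\bar x,|x-\bar x|)$ along a segment with endpoint $x$, whose midpoint has $e$-coordinate $\bar x\cdot e$. The rod through $x$ covers this segment, except for a length at most $2|X-\bar x\cdot e|$, and $\rho=1$ on the part it covers. For $x\in B(x_0,L)\setminus(B_*+\bar x)$, polar coordinates about $x$ thus give
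$$
\kappa:=\int_{B_*+\bar x}(1-\rho)\,dy\leq C\fint|X-\bar x\cdot e|.
$$
These points $x$ carry a mass at least $\kappa-CV_0/R^2$. By \eqref{eq:close}, $\kappa(\kappa-CV_0/R^2)\leq Ct^{-1/4}$, and so $\kappa\leq CV_0/R^2$. Now $J$ is $1$-Lipschitz for the $L^1$ norm, because $0\leq\phi\leq1$, and it decreases in time. Therefore
\begin{equation}\label{eq:gap}
J(\rho(t))-J(\chi_{B_*})\leq2\kappa\leq CV_0/R^2.
\end{equation}

\noindent{\bf Step 2: the time $t$.} By \eqref{eq:stab} and \eqref{eq:gap}, there is $y$ with $\|\rho-\chi_{B_*+y}\|_{L^1}\leq C\sqrt{V_0}/R$. It remains to show that $|y|\leq CV_0/R$. Let $S=\{|x-y|>R_1\}$ and $\nu=\rho(S)$. Let $B'\subset B_*$ be the centered ball of volume $1-\nu$. The Riesz inequality gives
$$
J(\rho)\geq J(\rho\chi_{S^c})-\nu\sup_S\phi\geq J(\chi_{B'})-\nu\sup_S\phi\geq J(\chi_{B_*})+\nu\,(c-\sup_S\phi).
$$
If the constant $R_1$ is large and $V_0/R$ is small, then $\sup_S\phi\leq c/2$. So $\nu\leq CV_0/R^2$. Since the center of mass is at the origin,
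$$
(1-\nu)|y|\leq R_1\|\rho-\chi_{B_*+y}\|_{L^1}+(\nu V(\rho))^{1/2}\leq CV_0/R .
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rate} (ii)}
Let $R=20\log T$. Let $\rho_{in}$ be the characteristic function of the union of two balls, of volumes $1-R^{-2}$ and $R^{-2}$, whose centers are at distance $R$. Then $V(\rho_{in})\leq C$. The center of the large ball is at distance $1/R$ from the center of mass, so $\|\rho_{in}-\chi_{B_*}\|_{L^1}\geq c/R$.

Let $[0,T']\subset[0,T]$ be the largest interval on which $W_1(\rho(t),\rho_{in})\leq e^{-R/5}$. As $\rho\leq1$, the mass outside the two balls is at most $C\tau+W_1/\tau$ for every $\tau\leq1$. Hence
\begin{equation}\label{eq:near}
\|\rho(t)-\rho_{in}\|_{L^1}\leq Ce^{-R/10}\qquad\mbox{on }[0,T'].
\end{equation}
It is thus enough to prove that $T'=T$.

Let $r(x)$ be the distance to the nearest center, and $r_0=1+\frac12\mathrm{diam}\,B_*$. We first show that $\rho=0$ on $\{r>r_0+1\}$ up to time $T'$. By \eqref{eq:near}, $\|\na\phi-\na G*\rho_{in}\|_{L^\infty}$ is exponentially small in $R$. So $\na\phi\cdot\na r\leq-cR^{-2}$ on $\{r_0<r<r_0+2\}$. Set
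$$
r_n=r_0+1-2^{-n},\qquad\nu_n(t)=\rho(\{r_n<r<r_0+2\}),\qquad y_n=\sup_{[0,T']}\nu_n+\int_0^{T'}\nu_n\,dt.
$$
We apply \eqref{eq:sup} on balls of radius $2^{-n-1}\nu_n^{1/(d+2)}$. This gives $p\leq C^{n+1}\nu_n^{1/(d+2)}$ on $\{r_{n+1}<r<r_0+1\}$.

Let $f_n=f_n(r)$ vanish for $r\leq r_{n+1}$. We let $r^{d-1}f_n'$ increase linearly from $0$ to $1$ on $[r_{n+1},r_{n+2}]$, equal $1$ up to $r_0+2$, and vanish afterwards. Then $\Delta f_n\leq C2^n\chi_{\{r_{n+1}<r<r_{n+2}\}}$. Testing the equation with $f_n$, we get
$$
\int f_n\rho(t)\,dx+\frac c{R^2}\int_0^t\nu_{n+2}\leq C^{n+1}y_n^{1+\frac1{d+2}}.
$$
Since $f_n\geq c2^{-n}$ on $\{r\geq r_{n+3}\}$, it follows that $y_{n+3}\leq C^{n+1}R^2y_n^{1+1/(d+2)}$. By \eqref{eq:near}, $y_0\leq Ce^{-R/20}$. For $R$ large, $y_{3n}$ thus tends to zero faster than any exponential, and $\rho=0$ on $\{r>r_0+1\}$.

On $[0,T']$, the two parts of $\rho$ therefore keep their masses and remain at distance at least $R-C$. By the Riesz inequality, each has at least the energy of its initial ball. So $\int_0^{T'}D\leq G(R-C)\leq e^{-R/2}$, and $W_1(\rho(T'),\rho_{in})\leq(Te^{-R/2})^{1/2}<e^{-R/5}$. Hence $T'=T$. \qed

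\section{Nonlinear diffusion: Proof of Theorem \ref{thm:m}}\label{sec:m}

When $m<\infty$, small clusters relax slowly, and this is the reason for the weight $\ell^\beta$ in \eqref{eq:V2}. We compensate with a bound on the dissipation which improves where there is little mass.

Let $s=\frac12$ if $d=2$ and $s=1$ if $d=3$, so that $d-2\leq s\leq1$ and $2s<d$. We fix $\eps>0$ small, depending on $d$ and $m$, and set
$$
\gamma=1-\frac{2s+4\eps}N\in(0,1),\qquad R_0=\sqrt d+10,\qquad R=4(L+R_0).
$$

\begin{proposition}\label{prop:weight}
Let $M(x)=\rho(B(x,300R))$ and $\B=\iint_{|x-y|\geq L}k(|x-y|)\,\rho\rho$. Under the assumptions of Theorem \ref{thm:m},
$$
\int_1^T\!\!\int\rho\min\big(M^{-\gamma}|v|^2,|v|\big)\,dx\,dt\leq C+C\int_1^T\B\,dt\qquad\forall T>1.
$$
\end{proposition}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:m}]
Let $D\leq D_0$ and $r(x)=M(x)^{1/N}$. We claim that
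\begin{equation}\label{eq:claim}
\int\rho Z^2M^\gamma r^{-\eps}dx\leq CA .
\end{equation}
Note that $M^\gamma r^{-\eps}=r^{N-2s-5\eps}$. Let $c$ be a small constant. Where $\ell\geq c\,r^{1+3\eps}$, this quantity is at most $C\ell^\beta$, since $2s<d$, and we use the first term of \eqref{eq:V2}. Where $\ell<c\,r^{1+3\eps}$, we have $Z^2r^{N-2s-5\eps}\leq CM$, since $s\leq1$. By \eqref{eq:mass}, half of the mass $M(x)$ then lies at distance at least $\ell(x)$ from $x$. As $\tau k(\tau)$ is bounded below on $(0,300R]$, the second term of \eqref{eq:V2} applies. This proves \eqref{eq:claim}.

Let $\kappa>0$. By Lemma \ref{lem:cells} (i), $Z\leq Cr$. We choose $r_\kappa$ so that $Z\leq\kappa$ and $r^\eps\leq\kappa^2$ on $\{r\leq r_\kappa\}$. On that set,
$$
|v|Z\leq\kappa\min(M^{-\gamma}|v|^2,|v|)+\kappa Z^2M^\gamma r^{-\eps}.
$$
Elsewhere $|v|Z\leq C_\kappa|v|^2+\kappa Z^2M^\gamma r^{-\eps}$. For $\kappa$ small, \eqref{eq:V1}, \eqref{eq:claim} and $\B\leq CA$ thus give
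$$
\M'\leq-c\,\B+C_\kappa D+C\kappa\int\rho\min(M^{-\gamma}|v|^2,|v|)\,dx .
$$
By Proposition \ref{prop:virial} (i), this also holds when $D>D_0$. We integrate in time and apply Proposition \ref{prop:weight}. For $\kappa$ small, the terms in $\B$ are absorbed. So $\M$ and $V$ are bounded.

By \cite[Theorem 1.1]{DYY}, which applies to all $m\geq2$ under our assumptions on $G$, there is at most one bounded steady state of mass one, up to translation. Weak convergence follows as in the proof of Theorem \ref{thm:ball}. Tightness and the uniform H\"older bound upgrade it to convergence in $L^1\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
We localize the energy and divide it by a power of the nearby mass. The weights are built so that they are exactly constant on an isolated cluster. We work at times $t\geq1$, and write $\lesssim$ for inequalities whose constant is independent of $z$ and of the parameters $\iota,\kappa,K$ below.

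Let $\zeta$ be smooth, radial and nonincreasing, equal to $1$ on $B_1$ and $0$ outside $B_2$, with $|\na\zeta|^2\lesssim\zeta$. Let $G_1$ be the radial kernel which vanishes outside $B_{2R}$ and satisfies $\na G_1=\zeta(\cdot/R)\na G$. Then $0\leq G_1+|x||\na G_1|\lesssim|x|^{-s}$. We split the velocity:
$$
\phi_1=G_1*\rho,\qquad u=\na\phi_1-\na p,\qquad F=v-u .
$$
Note that $F$ is bounded and $\int\rho|F|\leq\B$.

Let $(\eta_z)_{z\in\mathbb Z^d}$ be the partition of unity obtained by normalizing the functions $\exp(-1/(d-|x-z|^2)_+)$. Every positive power of $\eta_z$ is Lipschitz. Let $B_z=B(z,R_0)$, $\zeta_1=\zeta(\frac{x-z}{10R})$, $\zeta_2=\zeta(\frac{x-z}{100R})$ and $\iota\in(0,1)$. We attach to each $z$ the following quantities, and usually omit the index:
\begin{gather*}
\mu=\rho(B_z),\qquad\bmu=\int\zeta_1\rho,\qquad M=\iota+\int\zeta_2\rho,\qquad\nu=\rho(\{30R\leq|x-z|\leq500R\}),\\
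b=\int_{|y-z|\geq R/2}k(|y-z|)\rho\,dy,\qquad\bar b=\int_{|y-z|\geq30R}k(|y-z|)\rho\,dy,\\
r=M^{1/N},\qquad\Xi=r^{N-s},\qquad w=M^{-\gamma},\qquad\E=\int\eta\,(U-\tfrac12\rho\phi_1),\qquad D_z=\int\eta\rho|u|^2.
\end{gather*}
Then $\mu\leq\bmu\leq M$, $r\leq2$, and
\begin{equation}\label{eq:exp}
w\,\Xi=r^{s+4\eps},\qquad w\,\Xi^2=Mr^{4\eps},\qquad M^{1-\gamma}=r^{2s+4\eps}.
\end{equation}
Since $|k'|\leq Ck$ on $[1,\infty)$, we have $|F|+|\na F|\lesssim b$ on $B(z,R/2)$, and $|F|\lesssim M+b$ on $B(z,3R)$. Moreover
\begin{equation}\label{eq:b}
\nu\lesssim\bar b,\qquad b\lesssim M+\bar b,\qquad\sum_z(\mu b+\bmu\bar b)\lesssim\B.
\end{equation}

\medskip

\noindent{\bf Step 1: coercivity.} Let $\varphi=\big[(G_1-G_1(r)+|x|^{2-d})\chi_{\{|x|<r\}}\big]*\rho$ and $\Pi=p+\varphi+\Xi$. This function is bounded, and on $B_z$ we have $p+\phi_1+(|x||\na G_1|)*\rho\lesssim\Pi$. We claim that
\begin{equation}\label{eq:coer}
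\int\eta\rho\,\Pi^2\lesssim\mu\,\Xi^2+r^2D_z,\qquad\int\eta\rho\,\Pi\lesssim|\E|+\mu\,\Xi .
\end{equation}
Since $\eta^{\eps/3N}$ is Lipschitz,
\begin{equation}\label{eq:eta}
\eta(y)+r^\eps|\na\eta(y)|\lesssim\eta(x)+r^{3N}\qquad\mbox{if }|x-y|\leq4r.
\end{equation}
We cover $\{\eta\geq C_1r^{3N}\}$ with balls $B_r$ centered in this set, whose doubles have bounded overlap. If $C_1$ is large, $\eta$ varies by a bounded factor on each double. The rest of the support of $\eta$ contributes $O(\mu r^{3N})$ to \eqref{eq:coer}. The kernel defining $\varphi$ has integral $O(r^2)$. So on each ball, for $q\in\{1,2\}$ and any $\eps'>0$,
$$
\int_{B_r}\rho\varphi^q\lesssim r^{2q}\int_{B_{2r}}\rho^{q+1}\leq\eps'\int_{B_{2r}}\rho p^q+C_{\eps'}\Xi^q\rho(B_{2r}).
$$
With $q=1$ and $U=\rho p/m$, this gives the second bound in \eqref{eq:coer}. The first bound follows from the case $q=2$ and Lemma \ref{lem:pressure}, in which the last integrand is $\rho\,|u+O(\Xi/r)|^2$. In particular
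\begin{equation}\label{eq:E}
|\E|\lesssim\int\eta\rho\,\Pi\lesssim\mu\,\Xi+r\sqrt{\mu D_z}.
\end{equation}

\medskip

\noindent{\bf Step 2: the functional.} Let $K$ be large, and let $f$ be the odd function with $f'(y)=\min(1,K/|y|)$. We define
$$
n=\bmu\,\Xi\,r^{-6\eps},\qquad\Lambda_z=w\,n\,f(\E/n),\qquad\alpha_z=w\,f'(\E/n),
$$
with $\Lambda_z=0$ and $\alpha_z=w$ if $\bmu=0$. Note that $wn=\bmu\,r^{s-2\eps}$. We call $z$ \emph{saturated} if $|\E|>Kn$. Otherwise $\Lambda_z=w\E$ and $\alpha_z=w$.

Since $|\E|\lesssim\mu$, we have $|\E/n|\lesssim r^{s+6\eps-N}$. So a saturated $z$ has $r\leq r_K$, where $r_K\to0$ as $K\to\infty$. Next, $|f(y)|\leq|y|f'(y)(1+\log_+|y|)$. Viewing $\Lambda_z$ as a function of $(M,\bmu,\E)$, we deduce that
\begin{equation}\label{eq:h}
|\Lambda_z|+M|\pa_M\Lambda_z|+\bmu|\pa_{\bmu}\Lambda_z|\lesssim h:=r^{-\eps}\alpha_z|\E|\leq K\bmu\,r^{s-3\eps}.
\end{equation}
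In particular $\sum_z|\Lambda_z|\lesssim K$. Also, $\pa_{\bmu}\Lambda_z=0$ unless $z$ is saturated.

If $z$ is saturated and $K$ is large, \eqref{eq:E} gives $Kn<|\E|\lesssim r\sqrt{\bmu D_z}$. As $\alpha_z=Kwn/|\E|$, it follows that
\begin{equation}\label{eq:sat}
\alpha_zD_z\gtrsim Kr^{-2\eps}\int\eta\rho|u|\qquad\mbox{and}\qquad\alpha_zD_z\gtrsim K^2\bmu M\,r^{-2-8\eps}.
\end{equation}

Let $\D_z=\sum_{|z'-z|\leq300R}\alpha_{z'}D_{z'}$ and $\kappa\in(0,1)$. If $K$ is large, depending on $\kappa$, then every function $0\leq\xi\lesssim K$ supported in $B(z,200R)$ satisfies
\begin{equation}\label{eq:lin}
\int\rho|u|\,\xi\leq\kappa\,\D_z+\kappa^{-1}(M+\nu)^\gamma\int\rho\,\xi^2 .
\end{equation}
To see this, insert the partition $(\eta_{z'})$. If $z'$ is saturated, use the first bound in \eqref{eq:sat}. If not, use Young's inequality and $M_{z'}\leq M+\nu$.

\medskip

\noindent{\bf Step 3: the time derivative.} By \eqref{eq:chain} and the continuity equation,
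\begin{equation}\label{eq:dt}
\Lambda_z'=-\alpha_zD_z+\alpha_z\int\rho u\cdot j_z+\alpha_zS_z+\int\rho v\cdot\big(\pa_M\Lambda_z\na\zeta_2+\pa_{\bmu}\Lambda_z\na\zeta_1\big),
\end{equation}
where
\begin{align*}
j_z(x)&=(p-\tfrac12\phi_1)\na\eta-\frac12\int(\eta(y)-\eta(x))\na G_1(x-y)\rho(y)\,dy,\\
S_z&=\int\rho\,(p-\tfrac12\phi_1)F\cdot\na\eta-P\,\div(\eta F)\,dx-\frac12\iint\eta(x)\na G_1(x-y)\cdot(F(x)-F(y))\,\rho\rho .
\end{align*}
Because $\iota>0$, $\Lambda_z$ is Lipschitz in $(M,\bmu,\E)$ on the cone $|\E|\lesssim\bmu$, and all the terms are absolutely summable in $z$. We call a term \emph{admissible} if it is bounded by
$$
C\kappa\,\D_z+C_\kappa\big(K^{-2}\D_z+r^{1/2}\alpha_zD_z\big)+C_{\kappa,K}\Big(\mu b+\bmu\bar b+\int_{B(z,200R)}\rho|F|\Big).
$$
We now show that the sum over $z$ of the last three terms in \eqref{eq:dt} is bounded by a sum of admissible terms.

\medskip

\noindent{\bf Step 4: the far field.} In the double integral of $S_z$, the points $y\in B(z,3R)\setminus B(z,R/2)$ have mass $O(\min(M,b))$. They contribute $O(\mu Mb)$. For the other points, $|F(x)-F(y)|\lesssim b|x-y|$. With \eqref{eq:eta}, we get
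$$
|S_z|\lesssim b\,r^{-\eps}\Big(\int\eta\rho\,\Pi+\mu\,\Xi\Big).
$$
If $\bar b\geq M$, then $b\lesssim\bar b$. The second bound in \eqref{eq:coer}, with \eqref{eq:exp} and \eqref{eq:h}, gives $\alpha_z|S_z|\lesssim\mu b+K\bmu\bar b$. If $\bar b<M$, then $wb\lesssim1$, and \eqref{eq:E} gives $\alpha_z|S_z|\lesssim\mu b+r^{1-\eps}\alpha_zD_z$. Both bounds are admissible.

\medskip

\noindent{\bf Step 5: the flux.} We have $\sum_zj_z=0$, and $j_z$ is supported in $B(z,3R)$. In the sum over $z$, we can thus replace $\alpha_z$ with $\alpha_z-\min_{|z'-x|\leq3R}\alpha_{z'}$. This gives
$$
\sum_z\alpha_z\int\rho u\cdot j_z\leq\sum_z\tau_z\alpha_z\int\rho|u||j_z|,\qquad\tau_z:=\max_{|z'-z|\leq6R}\Big(1-\frac{\alpha_{z'}}{\alpha_z}\Big)\in[0,1].
$$
We split the integral in $j_z$ at $|x-y|=r$ and use \eqref{eq:eta}, to find
$$
|j_z|\lesssim r^{-\eps}\eta\,\Pi+\Xi\,\chi_{B_z}+\Xi\,\frac\mu M\chi_{B(z,3R)} .
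$$
For the first term we use the Cauchy-Schwarz inequality and \eqref{eq:coer}. For the other two we use \eqref{eq:lin}, with $\xi\lesssim1$ and $\int\rho\xi^2\lesssim\tau_z^2\mu M^{1-\gamma}$ by \eqref{eq:exp}. We obtain
$$
\tau_z\alpha_z\int\rho|u||j_z|\lesssim\kappa\,\D_z+r^{1-\eps}\alpha_zD_z+\kappa^{-1}\tau_z^2\mu\,(M+\nu).
$$
It remains to check that $\tau_z^2\mu M\lesssim\mu\nu+K^{-2}\D_z$. This is clear if $\nu\geq\frac12M$. Otherwise $|M_{z'}-M|\leq\nu<\frac12M$ for $|z'-z|\leq6R$. If none of these $z'$ is saturated, then $\tau_z\lesssim\nu/M$. If one of them is, then $\mu M\lesssim\bmu_{z'}M_{z'}\lesssim K^{-2}\alpha_{z'}D_{z'}$ by \eqref{eq:sat}.

\medskip

\noindent{\bf Step 6: the variation of the weights.} Let $\xi=|\pa_M\Lambda_z\na\zeta_2|+|\pa_{\bmu}\Lambda_z\na\zeta_1|$. By \eqref{eq:h}, $\xi\lesssim K$, so $\int\rho|F|\xi$ is admissible. By \eqref{eq:lin}, it remains to estimate $\Theta=(M+\nu)^\gamma\int\rho\xi^2$. Since $|\na\zeta_i|^2\lesssim\zeta_i$,
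\begin{equation}\label{eq:xi}
\int\rho\xi^2\lesssim h^2/\bmu\leq K^2\bmu\,M^{1-\gamma}r^{-10\eps}.
\end{equation}
If $\nu\geq M/r$, then $M^{1-\gamma}r^{-10\eps}\lesssim\nu^{1-\gamma}$ for $\eps$ small. So $\Theta\lesssim K^2\bmu\nu$.

Assume now that $\nu<M/r$, so that $(M+\nu)^\gamma\lesssim M^\gamma/r$. If $z$ is saturated, \eqref{eq:xi} and \eqref{eq:sat} give $\Theta\lesssim r^{1-2\eps}\alpha_zD_z$. If $z$ is not saturated, then $\int\rho\xi^2\lesssim h^2\min(\nu,M)/M^2$. By \eqref{eq:E} and \eqref{eq:exp}, $h^2\lesssim\mu^2M^{1-\gamma}+r^{2-2\eps}w^2\mu D_z$. Hence $\Theta\lesssim\mu\nu+r^{1-2\eps}\alpha_zD_z$. In all cases $\kappa^{-1}\Theta$ is admissible.

\medskip

\noindent{\bf Step 7: conclusion.} We choose $\kappa$ small and then $K$ large, and sum \eqref{eq:dt} over $z$. The terms $C_\kappa r^{1/2}\alpha_zD_z$ are absorbed when $r$ is small. For the other $z$, $\alpha_z$ is bounded, and $\sum_zD_z=\int\rho|u|^2\lesssim D+\B$. With \eqref{eq:b}, we arrive at
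$$
\frac d{dt}\sum_z\Lambda_z+\frac12\sum_z\alpha_zD_z\leq C(\B+D),
$$
with $C$ independent of $\iota$. By the definition of $\alpha_z$ and \eqref{eq:sat},
$$
\sum_z\alpha_zD_z\geq\int\rho\min\big((\iota+M(x))^{-\gamma}|u|^2,|u|\big)\,dx.
$$
We integrate in time and let $\iota\to0$. The result follows, since $\min(w|v|^2,|v|)\leq4\min(w|u|^2,|u|)+2|F|$ for every $w>0$.
\end{proof}

\end{document}
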